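\documentclass[a4paper]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\var}{var}
\newcommand{\T}{^{\mathsf T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}

\title{A-Optimal Weighing Designs of Order 3 Modulo 4}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $m\times n$ matrix $M$ with entries $\pm1$ and rank $m$ is A-optimal if the trace of $(MM\T)^{-1}$ is as small as possible. Let $A(n)$ be this minimum for $m=n$. In each residue class of $n$ modulo~4 other than~3, a lower bound for $A(n)$ is known that is attained infinitely often.

We show that the bound of Sathe and Shenoy for the remaining class is asymptotically sharp: over the orders $n\equiv3\pmod 4$, the limit inferior of $n(A(n)-1)$ equals $53/36$. For infinitely many such $n$ we determine $A(n)$ up to $O(n^{-2})$ and construct matrices with $n-3$ rows that are exactly A-optimal.
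\end{abstract}

\section{Introduction}

A \emph{sign matrix} is a matrix all of whose entries are $1$ or $-1$. The \emph{total variance} of an $m\times n$ sign matrix $M$ of rank $m$ is
\[
 \var(M)\coloneqq\tr\big((MM\T)^{-1}\big).
\]
We write $A(m,n)$ for the least total variance of such a matrix and call the minimisers \emph{A-optimal}. The case $m=n$ is called \emph{saturated}, and we set $A(n)\coloneqq A(n,n)$. Thus $A(n)$ is the least squared Frobenius norm of the inverse of a sign matrix of order $n$.

The eigenvalues of $MM\T$ have mean $n$. Hence $A(n)\geq1$, with equality exactly if there is a Hadamard matrix of order $n$. If $n>2$ is not divisible by~4, then the rows cannot be pairwise orthogonal, and the question is how large the excess $A(n)-1$ has to be. For $n\equiv1\pmod4$ a lower bound follows from a theorem of Cheng~\cite{Cheng}, and the symmetric designs of Brouwer~\cite{Brouwer} attain it infinitely often. For $n\equiv2\pmod 4$ the bound is due to Jacroux, Wong, and Masaro~\cite{JWM}, and an infinite family attaining it is given in~\cite{KKS} (see Table~\ref{tab:classes}).

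The class $n\equiv3\pmod4$ behaves differently. The obvious candidate, a Hadamard matrix with one row and one column removed, has total variance $2n/(n+1)$, which is nearly twice the trivial bound. In 1989, Sathe and Shenoy~\cite{SS89} proved that $M$ is A-optimal whenever $MM\T$ has a specified block structure. This yields a lower bound for $A(m,n)$, but it leaves open whether sign matrices with this structure exist. To our knowledge, no infinite family of saturated matrices was known whose excess is asymptotic to the excess in their bound.

\begin{table}[ht]
\centering\renewcommand{\arraystretch}{1.4}
\begin{tabular}{c|c|c|c|c}
$n \bmod 4$ & lower bound for $A(n)$ & $\liminf n(A(n)-1)$ & bound & construction\\ \hline
0 & $1$ & $0$ & trivial & Hadamard matrices\\
1 & $1+\frac1{2n-1}$ & $1/2$ & \cite{Cheng} & \cite{Brouwer}\\
2 & $1+\frac1{n-1}$ & $1$ & \cite{JWM} & \cite{KKS}\\
3 & $\frac{n-5}{n-3}+\frac{20}{9n-15}+\frac5{4n-15}$ & $53/36$ & \cite{SS89} & Theorem~\ref{thm:square}
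\end{tabular}
\caption{Saturated A-optimal sign matrices. The bounds are stated for $n\geq19$, and each limit inferior is taken within the residue class.}
\label{tab:classes}
\end{table}

\textbf{Motivation.} Suppose that $m$ objects are to be weighed in $n$ uses of a two-pan balance. The entry $M_{ij}$ tells us on which pan object $i$ lies in weighing $j$. If the errors are uncorrelated and have variance~1, then $\var(M)$ is the sum of the variances of the least squares estimates of the weights. The problem of choosing $M$ well goes back to Hotelling~\cite{Hotelling}. The saturated case uses the fewest weighings and leaves the least freedom, since the rows must then be almost orthogonal while spanning the whole space.

\textbf{Our results.} Let $n=5\cdot4^j+3$ with $j\geq12$. We prove that
\[
 A(n)=1+\frac{53}{36(n-3)}+O(n^{-2})
\]
with explicit constants (Theorem~\ref{thm:square}). Together with the lower bound, this determines the last limit in Table~\ref{tab:classes}. For the same orders we construct exactly A-optimal $m\times n$ matrices for every multiple $m$ of~5 between $\frac{19}{20}(n-3)$ and $n-3$ (Theorem~\ref{thm:exact}).

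The new part of the argument is the construction. We start from a sign matrix of order~20 whose Gram matrix differs from a scalar matrix by a prescribed pattern. We write this matrix as a sum of Hadamard matrices and place the summands on the parallel classes of an affine plane. This produces arbitrarily large sign matrices with the same pattern. They have a three-dimensional kernel, which is removed by adding three rows and three columns.

\textbf{Organization of the paper.} Section~\ref{sec:prelims} fixes notation. Section~\ref{sec:lower} contains a complete proof of the lower bound in the form that we need. The large matrices are built in Section~\ref{sec:construction} and turned into optimal designs in Section~\ref{sec:optimal}. We close with the questions that remain open (Section~\ref{sec:conclusion}).

\subsection{Related work}

The work closest to ours is that of Sathe and Shenoy, who identified the optimal Gram matrices~\cite{SS89} and gave constructions for certain pairs $(m,n)$~\cite{SS90}. The reduction to block matrices with balanced block sizes in Section~\ref{sec:lower} is their result. We include a proof so that the constant $53/36$ can be checked within this paper.

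\textbf{The determinant.} Maximising $\det(MM\T)$ instead leads to D-optimal designs and, for $m=n$, to Hadamard's maximal determinant problem (see~\cite{BEHO} for a survey). Block matrices first appear there, in the work of Ehlich~\cite{Ehlich}, which Galil and Kiefer~\cite{GK} developed for $m<n$. The idea of duplicating a row of the Gram matrix, used in Lemma~\ref{lem:block}, is Ehlich's. The two criteria have different optima. For large saturated designs Ehlich's bound comes from seven blocks, whereas the bound for the total variance comes from five.

\textbf{Spreads and Paley matrices.} Assigning a value to each line through the origin of $\F_q^2$ is the idea behind Dillon's partial spread difference sets~\cite{Dillon}. A version in which the values are roots of unity with sum~1 is recorded in~\cite[Result~5.3]{OS}. Our Lemma~\ref{lem:inflate} is a matrix-valued version, in which the sum of the values need not be orthogonal. The matrix of order~20 is built from the classical Paley-type generalised conference matrix over $\F_5^*$ (cf.~\cite{Paley,Berman}).

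\textbf{Other entries.} For entries in $[0,1]$ the corresponding question is the subject of the $S$-matrix conjecture, see~\cite{Zhang}. Allowing the entries $0$ and $\pm1$ can also change the optimum~\cite{SS89}. All our statements concern sign matrices.

\section{Preliminaries}\label{sec:prelims}

We write $I$ for an identity matrix, $J$ for an all-ones matrix, and $e_i$ for the $i$-th unit vector. The \emph{matrix of a partition} of an index set has entry~1 if two indices lie in the same class, and entry~0 otherwise. From now on $n\geq19$ satisfies $n\equiv3\pmod4$, and
\[
 k\coloneqq n-3.
\]

\paragraph{Hadamard matrices.}
A sign matrix $H$ of order $b$ is a \emph{Hadamard matrix} if $HH\T=bI$, or equivalently $H\T H=bI$. Permuting or negating rows and columns preserves this property. In particular, $H$ can be \emph{normalised} so that its first row and first column consist of ones. All other rows and columns then have sum~0. A Hadamard matrix of order~20 exists~\cite{Paley}.

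\paragraph{Admissible matrices.}
A symmetric positive definite integer matrix $G$ is \emph{admissible} if its diagonal entries equal $n$ and its other entries are congruent to~3 modulo~4. The entries are bounded by $n$ in absolute value, so there are finitely many admissible matrices of each order. If $G$ has order $r$, then we set
\[
 \psi(G)\coloneqq k\tr(G^{-1})-r.
\]
The empty matrix counts as admissible and has $\psi=0$.

Let $M$ be an $m\times n$ sign matrix of rank $m$. Negating rows does not change $\var(M)$. Since $n$ is odd, we may thus assume that each row has an even number of entries $-1$. Any two rows then differ in an even number of positions, so $MM\T$ is admissible.

\paragraph{Block matrices.}
A \emph{block matrix} is a matrix $G=kI+4B-J$, where $B$ is the matrix of a partition. Let the classes have sizes $kx_1,kx_2,\dots$ and set $\ell_i\coloneqq1+4x_i$. The matrix $kI+4B$ has eigenvalue $k\ell_i$ on the indicator vector of the $i$-th class, and eigenvalue $k$ on the orthogonal complement of these vectors. Since $J$ has rank one, $G$ is positive definite if and only if $\sum_i x_i/\ell_i<1$. In this case the Sherman--Morrison formula gives
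\begin{equation}\label{eq:h}
 \psi(G)=h(x_1,x_2,\dots)\coloneqq\sum_i\Big(\frac1{\ell_i}-1\Big)+\frac{\sum_i x_i/\ell_i^2}{1-\sum_i x_i/\ell_i}.
\end{equation}
Arguments $x_i=0$ do not affect the value of $h$.

\paragraph{Schur complements.}
Let $G=\left(\begin{smallmatrix}E&U\T\\U&D\end{smallmatrix}\right)$ be symmetric with $D$ positive definite. Set
\[
 S\coloneqq E-U\T D^{-1}U\qquad\text{and}\qquad T\coloneqq I+U\T D^{-2}U.
\]
Then $G$ is positive definite if and only if $S$ is. If so, the diagonal blocks of $G^{-1}$ are $S^{-1}$ and $D^{-1}+D^{-1}US^{-1}U\T D^{-1}$, and therefore
\begin{equation}\label{eq:schur}
 \tr(G^{-1})=\tr(D^{-1})+\tr(S^{-1}T).
\end{equation}

\section{The lower bound}\label{sec:lower}

We establish the following form of the bound of Sathe and Shenoy.

\begin{theorem}[cf.~\cite{SS89}]\label{thm:lower}
If $\frac{19}{20}k\leq m\leq n$, then
\[
 A(m,n)\geq\frac{m-5}{k}+\frac{20}{5k+4m}+\frac{5}{5k-m}.
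\]
\end{theorem}

We minimise $\psi$ over all admissible matrices of order \emph{at most} $m$. This lets us compare a minimiser with its principal submatrices.

\subsection{Reduction to block matrices}

\begin{lemma}\label{lem:block}
If $G$ minimises $\psi$ among the admissible matrices of order at most $m$, then $G$ is a block matrix.
\end{lemma}

\begin{proof}
We show that if $i\neq j$ and $G_{ij}\neq-1$, then $G_{ij}=3$ and $G_{il}=G_{jl}$ for all $l\notin\{i,j\}$. It follows that ``$i=j$ or $G_{ij}=3$'' is an equivalence relation, and that $G$ is the associated block matrix.

We may assume that $(i,j)=(1,2)$. Write
\[
 G=\begin{pmatrix}n&g&u\T\\ g&n&v\T\\ u&v&D\end{pmatrix}
\]
with $g\neq-1$, and let $\varepsilon$ be the sign of $g$. Note that $|g|\geq3$. Negating the second row and column if $\varepsilon=-1$ replaces $g$ by $|g|$ and $v$ by $\varepsilon v$, and it preserves the spectrum. Let $S$ and $T$ be the $2\times2$ matrices in~\eqref{eq:schur} for the resulting matrix. Let $0<s_1\leq s_2$ be the eigenvalues of $S$, and let $t_1,t_2$ be the diagonal entries of $T$ in a corresponding orthonormal eigenbasis. We have $t_1,t_2\geq1$, because $T-I$ is positive semidefinite. Since $D$ is admissible, $\psi(G)\leq\psi(D)$, that is,
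\begin{equation}\label{eq:f}
 f\coloneqq\tr(G^{-1})-\tr(D^{-1})=\frac{t_1}{s_1}+\frac{t_2}{s_2}\leq\frac2k.
\end{equation}
The Rayleigh quotient of $S$ at $(1,-1)\T$ shows that
\[
 s_1\leq n-|g|-\tfrac12(u-\varepsilon v)\T D^{-1}(u-\varepsilon v)\leq k.
\]
If $s_1=k$, then $|g|=3$ and $u=\varepsilon v$. As $g\equiv3\pmod4$, this means $g=3$ and $u=v$, and we are done. So suppose that $\delta\coloneqq k-s_1$ is positive. Set
\[
 \sigma\coloneqq s_1+s_2-k\qquad\text{and}\qquad\tau\coloneqq t_1+t_2-1\geq1.
\]

\medskip
\noindent\textbf{Claim 1:} $\sigma\geq k\sqrt\tau$.

\medskip
\noindent\textit{Proof of Claim 1:} From $(t_1-1)(t_2-1)\geq0$ we get $t_1t_2\geq\tau$. By~\eqref{eq:f} and the Cauchy--Schwarz inequality,
\[
 \frac2k(\sigma+k)\geq f\cdot(s_1+s_2)\geq\big(\sqrt{t_1}+\sqrt{t_2}\big)^2\geq2+2\sqrt\tau.
\]
The claim follows by rearranging. $\blacksquare$

\medskip
\noindent\textbf{Claim 2:} $f>1/k+\tau/\sigma$.

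\medskip
\noindent\textit{Proof of Claim 2:} Using $s_1=k-\delta$ and $s_2=\sigma+\delta$, we obtain
\[
 f-\frac1k-\frac\tau\sigma=(t_1-1)\Big(\frac1{s_1}-\frac1\sigma\Big)+\delta\Big(\frac1{ks_1}-\frac{t_2}{\sigma s_2}\Big).
\]
By Claim~1 we have $s_1<k\leq\sigma$, so the first summand is non-negative. Claim~1 also gives $t_2\leq\tau\leq\sigma^2/k^2<\sigma s_2/(ks_1)$, so the second summand is positive. $\blacksquare$

\medskip
Now consider the matrices
\[
 G_1\coloneqq\begin{pmatrix}n&3&u\T\\3&n&u\T\\u&u&D\end{pmatrix}
 \qquad\text{and}\qquad
 G_2\coloneqq\begin{pmatrix}n&3&v\T\\3&n&v\T\\v&v&D\end{pmatrix}.
\]
For $G_i$, the two $2\times2$ matrices in~\eqref{eq:schur} are $kI+(S_{ii}-k)J$ and $I+(T_{ii}-1)J$. Their eigenvalues are $k$ and $1$ on $(1,-1)\T$, and they are $\sigma_i\coloneqq2S_{ii}-k$ and $\tau_i\coloneqq2T_{ii}-1$ on $(1,1)\T$. Taking traces of $S$ and $T$ shows that $\sigma_1+\sigma_2=2\sigma$ and $\tau_1+\tau_2=2\tau$. Hence $\tau_i\leq(\tau/\sigma)\sigma_i$ for some $i\in\{1,2\}$. Since $\tau_i\geq1$, this forces $\sigma_i>0$. Thus $G_i$ is admissible, and Claim~2 yields
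\[
 \tr(G_i^{-1})-\tr(D^{-1})=\frac1k+\frac{\tau_i}{\sigma_i}\leq\frac1k+\frac\tau\sigma<f.
\]
Consequently $\psi(G_i)<\psi(G)$, contrary to the choice of $G$.
\end{proof}

\subsection{The optimal block sizes}

We now allow the block sizes to be real. For $\xi>0$, let $\Omega_\xi$ be the set of all $(x_1,\dots,x_m)\in\R_{\geq0}^m$ with $\sum_ix_i\leq\xi$ and $\sum_ix_i/\ell_i<1$.

\begin{lemma}\label{lem:equal}
The function $h$ attains its minimum on $\Omega_\xi$ at a point whose non-zero coordinates are all equal.
\end{lemma}

\begin{proof}
The first sum in~\eqref{eq:h} is bounded, and the numerator of the fraction is at least $(\sum_ix_i/\ell_i)/(1+4\xi)$. Hence $h$ tends to infinity as $\sum_ix_i/\ell_i$ tends to~1, and the minimum is attained. Choose a minimiser with as few non-zero coordinates as possible, and suppose that $0<x_1<x_2$.

We vary $x_1$ and $x_2$, keeping their sum and all other coordinates fixed. Then $\Lambda\coloneqq\ell_1+\ell_2$ is constant, and $w\coloneqq1/(\ell_1\ell_2)$ increases strictly as $x_1$ and $x_2$ move apart. We have
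\[
 \frac{4x_i}{\ell_i}=1-\frac1{\ell_i},\qquad
 \frac1{\ell_1}+\frac1{\ell_2}=\Lambda w,\qquad
 \frac1{\ell_1^2}+\frac1{\ell_2^2}=\Lambda^2w^2-2w.
\]
So there are constants $\alpha,\beta,\gamma$ with $4(1-\sum_ix_i/\ell_i)=\gamma+\Lambda w$ and
\[
 h=\alpha+\Lambda w+\frac{\beta+(\Lambda+2)w-\Lambda^2w^2}{\gamma+\Lambda w}
  =\alpha+\frac{\beta+(\Lambda+2+\Lambda\gamma)w}{\gamma+\Lambda w}.
\]
On the half-line where $\gamma+\Lambda w>0$, this function of $w$ is either strictly increasing or non-increasing. In the first case, moving $x_1$ and $x_2$ slightly together decreases $h$. In the second case, moving them apart until $x_1=0$ stays within $\Omega_\xi$ and gives a minimiser with fewer non-zero coordinates. Both are impossible.
\end{proof}

If there are $s$ non-zero coordinates, each equal to $x/s$, then~\eqref{eq:h} becomes
\begin{equation}\label{eq:hs}
 h_s(x)\coloneqq\frac{s-1}{\lambda}+\frac1\mu-s,\qquad\text{where }\lambda\coloneqq1+\frac{4x}s\text{ and }\mu\coloneqq\lambda-x>0.
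\end{equation}

\begin{lemma}\label{lem:five}
If $\frac{19}{20}\leq\xi\leq\frac65$, then $h\geq h_5(\xi)$ on $\Omega_\xi$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:equal} it suffices to show that $h_s(x)\geq h_5(\xi)$ whenever $s\geq1$, $0\leq x\leq\xi$, and $\mu>0$. We begin with
\[
 h_4(x)=\frac3{1+x}-3,\qquad
 h_5(x)=\frac{20}{5+4x}+\frac5{5-x}-5,\qquad
 h_6(x)=\frac{15}{3+2x}+\frac3{3-x}-6.
\]
On $[0,\frac65]$ we have $5+4x<4(5-x)$ and $3+2x\leq3(3-x)$, so all three functions have negative derivative there. Moreover,
\begin{align*}
 h_4(\xi)-h_5(\xi)&=\frac{2\xi^2(5-4\xi)}{(1+\xi)(5+4\xi)(5-\xi)}\quad\text{and}\\
 h_6(\xi)-h_5(\xi)&=\frac{2\xi^2(39\xi-30-4\xi^2)}{(5+4\xi)(5-\xi)(3+2\xi)(3-\xi)}
\end{align*}
are positive in the given range of $\xi$. This covers $s\in\{4,5,6\}$.

Let $s\leq3$. The three numbers consisting of $s-1$ copies of $\lambda$, one copy of $\mu$, and $3-s$ copies of~1 have mean $1+x$. The sum of their reciprocals is therefore at least $3/(1+x)$, which means that $h_s(x)\geq h_4(x)$.

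Finally, let $s\geq7$. Then $(s-1)(s-4)\geq(s-\frac{14}5)^2$. Since $(s-4)\lambda+4\mu=s$, the Cauchy--Schwarz inequality gives
\[
 h_s(x)\geq\frac{\big(\sqrt{(s-1)(s-4)}+2\big)^2}{s}-s\geq-1-\frac{16}{5s}\geq-\frac{51}{35}.
\]
This is larger than $-\frac{1330}{891}=h_5(\frac{19}{20})\geq h_5(\xi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Set $\xi\coloneqq m/k$. Since $n\geq19$, we have $\frac{19}{20}\leq\xi\leq\frac65$. Let $M$ be an $m\times n$ sign matrix of rank $m$. We may assume that $MM\T$ is admissible. Lemma~\ref{lem:block}, Equation~\eqref{eq:h}, and Lemma~\ref{lem:five} show that $\psi(MM\T)\geq h_5(\xi)$. Thus $\var(M)\geq(m+h_5(m/k))/k$, which is the stated bound.
\end{proof}

\section{Sign matrices with a prescribed Gram matrix}\label{sec:construction}

The lower bound points to block matrices with five classes of equal size. We first realise a singular variant of these in an order divisible by~4.

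\begin{theorem}\label{thm:core}
Let $q\geq2^{11}$ be a power of~2. There is a sign matrix $L$ with rows and columns indexed by $\F_5\times\F_5^*\times\F_q^2$ such that
\[
 LL\T=L\T L=20q^2I+4B-4B',
\]
where $B$ and $B'$ are the matrices of the partitions by the first and by the second coordinate, respectively.
\end{theorem}

\subsection{Inflation along an affine plane}

The next lemma enlarges a sign matrix without changing the pattern by which its Gram matrix deviates from a scalar matrix.

\begin{lemma}\label{lem:inflate}
Let $q$ be a prime power. Suppose that a sign matrix $K$ of order $b$ is the sum of $q+1$ Hadamard matrices. Then there is a sign matrix $L$ of order $bq^2$ with
\[
 LL\T=bq^2I+(KK\T-bI)\otimes J\qquad\text{and}\qquad L\T L=bq^2I+(K\T K-bI)\otimes J,
\]
where $J$ has order $q^2$.
\end{lemma}

\begin{proof}
Write $K=H_0+\dots+H_q$, and let $V_0,\dots,V_q$ be the one-dimensional subspaces of $\F_q^2$. Let $E_t$ be the matrix of the partition of $\F_q^2$ into cosets of $V_t$. Two non-parallel lines meet in one point, and two distinct points lie on one line. Hence
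\[
 E_t^2=qE_t,\qquad E_sE_t=J\quad(s\neq t),\qquad\sum_tE_t=qI+J.
\]
Set $L\coloneqq\sum_tH_t\otimes E_t$. The $b\times b$ submatrix of $L$ that belongs to a pair of points $(y,z)$ is $K$ if $y=z$. Otherwise it is $H_t$ for the unique $t$ with $y-z\in V_t$. So $L$ is a sign matrix, and
\begin{align*}
 LL\T&=\sum_tH_tH_t\T\otimes qE_t+\sum_{s\neq t}H_sH_t\T\otimes J\\
 &=bq\,I\otimes(qI+J)+\big(KK\T-(q+1)bI\big)\otimes J
 =bq^2I+(KK\T-bI)\otimes J.
\end{align*}
The same computation with $H_t\T$ in place of $H_t$ gives $L\T L$.
\end{proof}

\subsection{A matrix of order 20}

Let $K$ be the sign matrix with rows and columns indexed by $\F_5\times\F_5^*$ and entries
\[
 K_{(a,u),(b,v)}\coloneqq\begin{cases}\phantom{-}1&\text{if $a=b$ or $v=(b-a)u$,}\\-1&\text{otherwise.}\end{cases}
\]
Let $B_0$ and $B_0'$ be the matrices of the partitions of $\F_5\times\F_5^*$ by the first and by the second coordinate.

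\begin{lemma}\label{lem:seed}
Every row and every column of $K$ has sum $-4$, and $KK\T=K\T K=20I+4B_0-4B_0'$.
\end{lemma}

\begin{proof}
Let $R$ have entry~1 at $((a,u),(b,v))$ if $v=(b-a)u$, and entry~0 otherwise. The $4\times4$ block of $R$ at $(a,b)$ is zero if $a=b$ and a permutation matrix if $a\neq b$. With $Y\coloneqq2B_0-J$ we thus have
\[
 K=Y+2R,\qquad RB_0=B_0R=J-B_0,\qquad RJ=JR=4J.
\]
In particular, the rows and columns of $K$ have sum $8-20+8=-4$.

The entry of $RR\T$ at $((a,u),(a',u'))$ counts the $b\in\F_5$ with $(b-a)u=(b-a')u'\neq0$. The entry of $R\T R$ at $((b,v),(b',v'))$ counts the $u\in\F_5^*$ with $v-v'=(b-b')u$, because $u$ determines $a=b-v/u$. Each of these numbers is~4 if the two indices coincide, 1 if they differ in both coordinates, and 0 otherwise. Hence
\[
 RR\T=R\T R=5I-B_0-B_0'+J.
\]
Furthermore, $Y^2=16B_0+4J$, and each of $RY$, $YR$, $R\T Y$, and $YR\T$ equals $-2B_0-2J$. Altogether,
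\[
 KK\T=K\T K=(16B_0+4J)-8(B_0+J)+4(5I-B_0-B_0'+J)=20I+4B_0-4B_0'.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sum}
For every odd $r\geq1649$, the matrix $K$ is a sum of exactly $r$ Hadamard matrices.
\end{lemma}

\begin{proof}
Let $H$ be a normalised Hadamard matrix of order~20. We number the rows and columns of $K$ from~1 to~20 and set $Z_{ij}\coloneqq(e_1-e_i)(e_1-e_j)\T$ for $i,j\geq2$.

\medskip
\noindent\textbf{Claim:} Each of the matrices $\pm4e_ie_j\T$ and $\pm2Z_{ij}$ is a sum of four Hadamard matrices.

\medskip
\noindent\textit{Proof of the claim:} If $P$ and $Q$ are signed permutation matrices and $H'$ is a Hadamard matrix, then $\pm(I-P)H'(I-Q)$ expands into a sum of four Hadamard matrices. For $P=I-2e_ie_i\T$, $Q=I-2e_je_j\T$, and $H'=H$, the product is $4H_{ij}e_ie_j\T$.

Now let $i,j\geq2$. By permuting the rows and columns of $H$ other than the first, we obtain a normalised Hadamard matrix $H'$ with $H'_{ij}=-1$. Let $P$ and $Q$ be the matrices of the transpositions $(1\;i)$ and $(1\;j)$. Then the product is $(H'_{11}-H'_{1j}-H'_{i1}+H'_{ij})Z_{ij}=-2Z_{ij}$. $\blacksquare$

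\medskip
The entries of $X\coloneqq K-H$ lie in $\{0,\pm2\}$. By Lemma~\ref{lem:seed}, the first row and the first column of $X$ have sum $-24$, and all others have sum $-4$. The matrix
\[
 X'\coloneqq X-\sum_{i,j\geq2}X_{ij}Z_{ij}
\]
has the same row and column sums, and it vanishes outside the first row and column. Hence $X'_{i1}=X'_{1i}=-4$ for $i\geq2$, and $X'_{11}=-24+19\cdot4=13\cdot4$. So $X$ is a sum of at most $19^2+38+13=412$ matrices of the kinds in the claim. It follows that $K=H+X$ is a sum of an odd number of Hadamard matrices, and that this number is at most $1+4\cdot412=1649$. Adding pairs $H,-H$ raises it to $r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
The number $q+1$ is odd and larger than $1649$. By Lemma~\ref{lem:sum} we may apply Lemma~\ref{lem:inflate} to $K$. Since $B=B_0\otimes J$ and $B'=B_0'\otimes J$, the theorem follows from Lemma~\ref{lem:seed}.
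\end{proof}

\section{Bordering and optimality theorems}\label{sec:optimal}

In this section $n=5\cdot4^j+3$ with $j\geq12$, except in Corollary~\ref{cor:liminf}. Thus $k=20q^2$ with $q=2^{j-1}$, and we let $L$, $B$, and $B'$ be as in Theorem~\ref{thm:core}.

Label the vectors $(1,1,1)$, $(1,-1,-1)$, $(-1,1,-1)$, and $(-1,-1,1)$ as $c_u$ with $u\in\F_5^*$. They sum to zero, and any two of them have inner product $-1$. Let $C$ be the $k\times3$ sign matrix whose row with index $(a,u,y)$ is $c_u$. Then
\begin{equation}\label{eq:C}
 CC\T=4B'-J,\qquad C\T C=kI,\qquad BC=JC=0,\qquad 4B'C=kC.
\end{equation}
Consequently the $k\times n$ sign matrix $M_0\coloneqq\begin{pmatrix}L&C\end{pmatrix}$ has the Gram matrix
\begin{equation}\label{eq:G0}
 G_0\coloneqq LL\T+CC\T=kI+4B-J,
\end{equation}
a block matrix with five classes of size $k/5$.

\begin{theorem}\label{thm:exact}
Let $n=5\cdot4^j+3$ with $j\geq12$, and let $m$ be a multiple of~5 with $\frac{19}{20}k\leq m\leq k$. Then
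\[
 A(m,n)=\frac{m-5}{k}+\frac{20}{5k+4m}+\frac{5}{5k-m}.
\]
In particular, $M_0$ is A-optimal and $A(n-3,n)=1-\frac{55}{36k}$.
\end{theorem}

\begin{proof}
Choose $m/5$ rows of $M_0$ from each of the five classes. By~\eqref{eq:G0}, their Gram matrix has the eigenvalues $k$, $k+4m/5$, and $k-m/5$ with multiplicities $m-5$, $4$, and $1$. So these rows form a sign matrix that attains the bound of Theorem~\ref{thm:lower}.
\end{proof}

We turn to the saturated case.

\begin{theorem}\label{thm:square}
If $n=5\cdot4^j+3$ with $j\geq12$, then
\[
 -\frac3{(n-3)^2}\leq A(n)-1-\frac{53}{36(n-3)}\leq\frac9{(n-3)^2}.
\]
The first inequality holds for all $n\geq19$ with $n\equiv3\pmod4$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:lower} with $m=k+3$ gives
\[
 A(n)\geq1-\frac2k+\frac{20}{9k+12}+\frac5{4k-3}
 \geq1-\frac2k+\frac{20}{9k}-\frac{80}{27k^2}+\frac5{4k}
 \geq1+\frac{53}{36k}-\frac3{k^2}.
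\]
For the second inequality, consider the sign matrix
\[
 M\coloneqq\begin{pmatrix}L&C\\C\T&J\end{pmatrix}
\]
of order $n$. Theorem~\ref{thm:core} and~\eqref{eq:C} imply $L\T LC=LL\T C=0$, and hence $LC=L\T C=0$. Let $W\subseteq\R^k$ be the column space of $C$. Then $\R^n=\R^k\oplus\R^3$ is the orthogonal sum of the two $M$-invariant subspaces $W^\perp\oplus0$ and $W\oplus\R^3$. We show that $M$ is invertible on each of them and add up the squared Frobenius norms of the two inverses.

On $W^\perp\oplus0$ the matrix $M$ acts as $L$, and $LL\T$ agrees with $G_0$ on $W^\perp$. By~\eqref{eq:C}, the matrix $G_0$ acts on the three-dimensional space $W$ as multiplication by $k$. So by Theorem~\ref{thm:exact} the first subspace contributes
\[
 \tr(G_0^{-1})-\frac3k=1-\frac{55}{36k}-\frac3k.
\]
On $W\oplus\R^3$ we use the orthonormal basis given by the columns of $C/\sqrt k$ and the unit vectors of $\R^3$. In this basis $M$ and its inverse act as
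\[
 \begin{pmatrix}0&\sqrt k\,I\\\sqrt k\,I&J\end{pmatrix}
 \qquad\text{and}\qquad
 \begin{pmatrix}-J/k&I/\sqrt k\\I/\sqrt k&0\end{pmatrix},
\]
with blocks of order~3. The second subspace therefore contributes $6/k+9/k^2$. In total,
\[
 A(n)\leq\var(M)=1+\frac{53}{36k}+\frac9{k^2}.\qedhere
\]
\end{proof}

The first inequality of Theorem~\ref{thm:square} holds for all large orders in the residue class, and the second holds for infinitely many of them. This gives the last limit in Table~\ref{tab:classes}.

\begin{corollary}\label{cor:liminf}
As $n$ ranges over the positive integers congruent to~3 modulo~4,
\[
 \liminf_{n\to\infty}\,n\big(A(n)-1\big)=\frac{53}{36}.
\]
\end{corollary}

\section{Conclusion and further research}\label{sec:conclusion}

We have shown that for $n=5\cdot4^j+3$ with $j\geq12$, the bound of Sathe and Shenoy is attained exactly with $n-3$ objects and up to $O(n^{-2})$ with $n$ objects. The limit inferior of $n(A(n)-1)$ is thereby known in all four residue classes.

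Our orders are sparse, and we do not prove that $n(A(n)-1)$ converges within the class $n\equiv3\pmod4$. The restriction comes from Lemma~\ref{lem:inflate}. A sum of $q+1$ sign matrices can only be a sign matrix if $q$ is even, so planes of odd order cannot be used. The threshold $j\geq12$, on the other hand, only reflects the crude count in Lemma~\ref{lem:sum}. A shorter decomposition of $K$ into Hadamard matrices would give smaller designs.

Even for our orders, the coefficient of $n^{-2}$ in $A(n)$ remains undetermined. It is also natural to replace the total variance by $\tr((MM\T)^{-p})$ for other $p>0$. Lemma~\ref{lem:inflate} does not depend on the criterion, but the proof of Lemma~\ref{lem:block} does. Are block matrices asymptotically optimal for every $p$, and if so, how does the number of blocks depend on $p$?

\end{document}
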